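\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\dep}{\mathrm{dep}}

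\title[Ramification of characters of semi-abelian varieties]
{Ramification of characters of\\ semi-abelian varieties over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We express the ramification of a character of a semi-abelian variety over a
local field in terms of N\'eron models and Herbrand functions, with no
tameness assumption. This gives a formula for the depth of the Langlands
parameter of a character of any torus, and for the ramification needed to
split a torsor under any abelian variety.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a non-Archimedean local field of residue characteristic $p$, and
$\Gamma_K$ its absolute Galois group. For a real number $r>0$, let $K^r$ be
the fixed field of the upper numbering ramification group $\Gamma_K^r$. By
local class field theory, the units of $K$ which are norms from all finite
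subextensions of $K^r$ form the congruence subgroup
$1+\fm_K^{\lceil r\rceil}$. In this paper, we determine the corresponding
filtration when $\Gm$ is replaced by an arbitrary semi-abelian variety $G$
over $K$.

For a finite separable extension $L$ of $K$, let $G(L)_0$ be the group of
$\cO_L$-points of the identity component of the N\'eron model of $G_L$. For
an integer $n\geq 1$, let $G(L)_n$ be the kernel of reduction modulo
$\fm_L^n$ on this group. Using the norm maps $N_{L/K}:G(L)\to G(K)$, we put
\[G(K)^r:=\bigcap_{L\subset K^r}N_{L/K}G(L)_0,\qquad
G(K)^{r+}:=\bigcup_{s>r}G(K)^s.\]
A continuous character $\chi$ of $G(K)$ then has two conductors:
\[\begin{split}
u(\chi)&:=\inf\{r>0\ |\ \chi(G(K)^r)=1\},\\
m(\chi)&:=\min\{n\geq 0\ |\ \chi(G(K)_{n+1})=1\}.
\end{split}\]
The first is the one which is visible on the Galois side. The second is read
off from the N\'eron model. They are different in general
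(Rem.\ \ref{examples}). Put $\chi_L:=\chi\circ N_{L/K}$, and let
$\varphi_{L/K}$ and $\psi_{L/K}$ be the Herbrand functions of $L/K$. We prove
the following:

\begin{theorem}\label{Main}
For any semi-abelian variety $G$ over $K$ and any continuous character $\chi$
of $G(K)$, we have
\[u(\chi)=\sup_L\ \varphi_{L/K}(m(\chi_L)),\]
where $L$ runs through the finite separable extensions of $K$. Equivalently,
for any real number $r\geq 0$,
\[G(K)^{r+}=\sum_L N_{L/K}\,G(L)_{\lfloor\psi_{L/K}(r)\rfloor+1}.\]
\end{theorem}

For tori and for abelian varieties, the theorem takes the following forms.

\begin{corollary}\label{Tori}
Let $T$ be a torus over $K$, $\chi$ a continuous character of $T(K)$ and
$\phi\in H^1(W_K,\widehat T)$ its Langlands parameter. Then the depth of
$\phi$ is equal to $\sup_L\varphi_{L/K}(m(\chi_L))$.
\end{corollary}

\begin{corollary}\label{Torsors}
Let $A$ be an abelian variety over $K$, $X$ a torsor under its dual and
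$\chi$ the character of $A(K)$ which corresponds to $X$ by Tate duality. For
$r>0$, the torsor $X$ has a point over $K^r$ if and only if
$\sup_L\varphi_{L/K}(m(\chi_L))<r$.
\end{corollary}

Yu proved that the Langlands correspondence preserves depth for tamely
ramified tori (\cite{Yu}, Thm.\ 7.10). This fails for wildly ramified tori.
Mishra and Pattanayak (\cite{MP}) and Aubert and Plymen (\cite{AP}) computed
the depth of the parameter for induced tori, and Solleveld and Xu (\cite{SX})
treated depth zero for all tori. Mishra (\cite{Mishra25}) restored depth
preservation by changing the definition on the Galois side, and gave an upper
bound for the usual depth. In general the usual depth of $\phi$ is not a
function of the depth of $\chi$ (\cite{DST}, Ex.\ 70). For abelian varieties,
the problem of comparing the congruence filtration with wild ramification
under Tate duality goes back to McCallum (\cite{McCallum}). Yamazaki
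(\cite{Yamazaki}) studied it through Swan conductors of division algebras,
and Bright and Newton (\cite{BN}) related congruence filtrations to Kato's
Swan conductor on any smooth model. Coates and Greenberg (\cite{CG})
determined the torsors which split over a deeply ramified field; the fields
$K^r$ are not deeply ramified. To our knowledge, no formula was known for
all tori or for all abelian varieties.

The difficulty is that the N\'eron model of a wildly ramified $G$ may keep
changing along the whole tower $K^r/K$. We embed $G$ in a group whose models
are under control, and show that a universal norm which lies in the kernel
of a homomorphism of formal groups is a sum of points on formal discs
contained in that kernel. The N\'eron mapping property then applies to the
discs.

In Section 2, we prove one inequality of Theorem \ref{Main} and an estimate
for semi-abelian schemes. Section 3 contains the statement on kernels, which
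is proved by Cartier theory over an ultraproduct of subfields of $K^r$. In
Section 4, we deduce the theorem and its corollaries. The Appendix contains
two lemmas on additive polynomials over imperfect fields.

\bigskip\noindent
\emph{Convention and Notation.} The characteristic of $K$ is $0$ or $p$. The
letters $L$, $L'$, $E$ denote finite separable extensions of $K$ in a fixed
separable closure, and $v$ is the valuation with $v(K^\times)=\mathbb{Z}$. The
valuation of a vector is the least valuation of its coordinates. We write
$e_L$ for the ramification index of $L/K$ and $\fD$ for the different. The
ramification groups are numbered as in \cite{Serre}, and
$L^r$ is the fixed field of $\Gamma_L^r$. N\'eron models are N\'eron
lft-models (\cite{BLR}, Chap.\ 10). Formal groups are commutative and smooth,
and are equipped with coordinates.

\section{Norm groups and ramification}\label{Norms}
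In this section, we treat formal groups which do not vary with the field. We
first recall that $L^{\psi_{L/K}(r)}=LK^r$ and that
\begin{equation}\label{Herbrand}
\begin{split}
\psi_{L/K}(r)&=e_L\int_0^r\frac{dt}{[LK^t:K^t]},\\
v(\fD_{L/K})&=1-\frac1{e_L}+\int_0^\infty\Bigl(1-\frac1{[LK^t:K^t]}\Bigr)dt
\end{split}
\end{equation}
(\cite{Serre}, Chap.\ IV; \cite{Deligne}, Append.; \cite{CG}, Lem.\ 2.1).
Class field theory over the tame extensions of $K$ shows that
$[K^r:K^t]=\infty$ for $t<r$. Hence, as $L$ increases to $K^r$,
\begin{equation}\label{limits}
e_L\to\infty,\qquad v(\fD_{L/K})\to 1+r,\qquad \psi_{L/K}(r)/e_L\to 0.
\end{equation}

The groups $G(L)_0$ are compact. They are mapped to each other by the norms,
since a Weil restriction of a smooth group with connected fibers has connected
fibers (\cite{CGP}, Prop.\ A.5.9). By compactness, every element of $G(K)^r$
belongs to a norm-compatible system $y_L\in G(L)_0$ $(L\subset K^r)$, and
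\begin{equation}\label{criterion}
\chi(G(K)^r)=1\iff\chi_L(G(L)_0)=1\ \text{for some}\ L\subset K^r.
\end{equation}

A \emph{curve} in a formal group $\cF$ over a ring $\cO$ is an element
$\gamma$ of $\cF(z\cO[[z]])$. The sum $\gamma(X_1)+\dots+\gamma(X_n)$ in $\cF$
is a power series $S_\gamma$ in the elementary symmetric functions of the
$X_j$. If $x$ is a topologically nilpotent element of a free $\cO$-algebra of
rank $n$, and $s_1,\dots,s_n$ are the elementary symmetric functions of its
eigenvalues, then
\begin{equation}\label{norm}
N(\gamma(x))=S_\gamma(s_1,\dots,s_n).
\end{equation}
The norm commutes with base change and with homomorphisms of formal groups
(\emph{cf}.\ \cite{SGA4}, Subsect.\ 6.3).

The next proof rests on Fontaine's embedding criterion. We remove an error
term $1/e$ by a large tame extension, as Yoshida does in \cite{Yoshida},
Proposition 3.3.

\begin{proposition}\label{easy}
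We have $G(K)_n\subset G(K)^n$ for any integer $n\geq 1$. Moreover,
$\varphi_{L/K}(m(\chi_L))\leq u(\chi)$ for any $\chi$ and any $L$.
\end{proposition}
\begin{proof}
Let $\cF$ be the formal group of the N\'eron model of $G$, and let
$L\subset K^n$. We show that $\cF(\fm_K^n)\subset N_{L/K}\cF(\fm_L)$. We may
assume that $L/K$ is Galois and ramified. Its greatest upper break $b$ is less
than $n$. Composing $L$ with a tame Galois extension does not change $b$, so
we may assume that $e:=e_L$ satisfies $1/e<n-b$. The norm of an unramified
extension is surjective on $\cF(\fm^n)$. Thus we may also assume that $L/K$
is totally ramified.

Let $P$ be the minimal polynomial of a uniformizer $\pi$ of $L$. For
$a\in\fm_K^n$, let $\pi_a$ be a root of the Eisenstein polynomial
$P(X)-aX^{e-1}$. Then $v(P(\pi_a))\geq n+1-1/e>b+1$, so that $K(\pi_a)=L$ by
\cite{Fontaine}, Proposition 1.5 (i). By (\ref{norm}), for each curve $\gamma$
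there is a curve $\tilde\gamma$ over $\cO_K$ such that
\[N_{L/K}(\gamma(\pi_a)-\gamma(\pi))=\tilde\gamma(a),\qquad
\tilde\gamma'(0)\equiv\gamma'(0)\pmod{\fm_K}.\]
If the $\gamma_j$ are the coordinate axes, then
$(a_j)\mapsto\sum\tilde\gamma_j(a_j)$ is an automorphism of the pointed formal
scheme $\cF$. Hence every element of $\cF(\fm_K^n)$ is a norm.

Now let $L$ be arbitrary and $r>u(\chi)$. By (\ref{criterion}), $\chi_L$ is
trivial on $G(L)^{\psi_{L/K}(r)}$. The first assertion over $L$ gives
$m(\chi_L)<\psi_{L/K}(r)$.
\end{proof}

In the other direction, we begin with semi-abelian schemes. The treatment of
the multiplicative part follows the method of Lubin and Rosen (\cite{LR}).

\begin{proposition}\label{semistable}
Let $\cS$ be a semi-abelian scheme over $\cO_K$, let $0<r<s$, and let
$y_L\in\cS(\cO_L)$ $(L\subset K^s)$ be a norm-compatible system. Then there
is $\delta>0$ such that, for all $L\subset K^r$, the point $y_L$ lies in the
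formal group of $\cS$ and satisfies $v(y_L)\geq\delta$.
\end{proposition}
\begin{proof}
The extension $K^s/L$ contains the maximal unramified extension, and its
ramification index is divisible by every integer. Hence it contains totally
ramified extensions of $L$ whose degree is divisible by any given integer. On
the special fiber the norm of such an extension is multiplication by its
degree. Since the residue field is finite, every $y_L$ lies in the formal
group.

Choose $r<r'<s$ and an integer $h>1$ such that $\delta:=1/h$ satisfies
$\delta<r'-r$ and $2\delta<s-r'$. The inequality to be proved is preserved by
norms, so we consider only fields $L$ for which $n:=\delta e_L$ is an integer.
Let $\pi$ be a uniformizer of $L$. The ring $\cO_L/\pi^n$ is an algebra over
the residue field $k$ of $K$. The formal group of $\cS_k$ is a product
$\cF_1\times\cF_2$, where $\cF_1$ is of multiplicative type and the
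Verschiebung of $\cF_2$ is topologically nilpotent. In particular,
$[p^c]$ factors on $\cF_2$ through the $(c+1)$st power of the Frobenius for
some $c\geq1$.

First let $L\subset K^{r'}$. For $q=p^{cj}$ with $j\geq 1$, put $L'=L(\tau)$,
where $\tau^q+\pi^n\tau=\pi$. We have $\fD_{L'/L}=(\pi^n)$, so
(\ref{Herbrand}) gives $L'\subset L^t$ for $t>2n$. Since
$\psi_{L/K}(s)\geq e_L(s-r')>2n$, we have $L'\subset K^s$. Write
$y_{L'}=\gamma(\tau)$ for a curve $\gamma$ over $\cO_L$. The minimal
polynomial of $\tau$ is congruent to $(X-\tau)^q$, so (\ref{norm}) gives
$y_L\equiv[q]y_{L'}\pmod{\pi^n}$. The $\cF_2$-component of $[q]y_{L'}$ is
divisible by $\tau^{qp^j}$. Taking $p^j\geq n$, we see that $y_L\bmod\pi^n$
lies in $\cF_1$.

Next let $L\subset K^r$. Let $Y$ be the $\mathbb{Z}_p$-lattice of
cocharacters of $\cF_1$, and choose $p^a\geq n$. After an unramified extension
of $L$, the Frobenius $\sigma$ of its residue field $k_L$ acts trivially on
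$Y/p^a$. Let $L'/L$ be a Lubin--Tate extension with
$N_{L'/L}(\cO_{L'}^\times)=1+\pi^n\cO_L$. Then $L'\subset L^n\subset K^{r'}$.
Let $U$ and $U'$ be the groups of principal units of
$(\cO_L/\pi^n)\otimes_{k_L}\bar k$ and $(\cO_{L'}/\pi^n)\otimes_{k_L}\bar k$.
By the preceding paragraph, $y_{L'}\bmod\pi^n$ lies in $(Y\otimes U')^\sigma$.
By Lang's theorem for the connected group $U'^{p^a}$, it is congruent modulo
$p^a$ to an element of $Y\otimes(U')^\sigma$. The norm kills
$Y\otimes(U')^\sigma$, and $p^a$ kills $U$. Therefore
$y_L\equiv0\pmod{\pi^n}$.
\end{proof}

\section{Universal norms in a kernel}\label{Kernel}
In this section, we let the formal groups vary with the field. Fix $r>0$ and
a tower $L_1\subset L_2\subset\cdots$ with union $K^r$. Fix also a
non-principal ultrafilter on the set of indices. The words ``almost all $i$''
and the symbol $\lim_i$ refer to this ultrafilter.

Let $\bL$ and $\bO$ be the ultraproducts of the $L_i$ and of the $\cO_{L_i}$.
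For a vector $x=(x_i)$ over $\bL$, put
$w(x):=\lim_iv(x_i)\in[-\infty,\infty]$. Since $e_{L_i}\to\infty$, the
function $w$ takes every real value on $\bL$. The quotient
\[\kappa:=\{x\in\bL\ |\ w(x)\geq0\}/\{x\in\bL\ |\ w(x)>0\}\]
is a field of characteristic $p$. A sequence of uniformizers of the $L_i$
defines a non-zero element $T$ of $\kappa$.

\subsection{Norm-compatible families}
By a \emph{family} we mean a collection $x=(x_{i,L})$ indexed by the pairs
with $L_i\subset L\subset K^{r+\varepsilon}$, for some $\varepsilon>0$. We
identify two families if they agree for almost all $i$ after $\varepsilon$ is
decreased. For such pairs, (\ref{limits}) gives
\begin{equation}\label{different}
v(\fD_{L/L_i})\leq\varepsilon+o(1)\qquad(i\to\infty),
\end{equation}
uniformly in $L$. If each $x_{i,L}$ is a vector over $L$, we put
\[w(x):=\lim_{\varepsilon\to0}\ \lim_i\
\inf_{L_i\subset L\subset K^{r+\varepsilon}}v(x_{i,L}).\]

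We denote by $\cU(\cO)$ the group of trace-compatible families with
$x_{i,L}\in\cO_L$. In the same way we define $\cU(W)$ using the groups
$W(\cO_L)$ of $p$-typical Witt vectors, and $\cU(\cG)$ using the groups
$\cG_i(\fm_L)$, when $\cG=(\cG_i)$ is a sequence of formal groups over the
$\cO_{L_i}$. In each case the norm is the sum of the conjugates. A continuous
surjection of inverse systems of compact groups is surjective on the limits,
so norm-compatible families can be lifted along such surjections.

\begin{lemma}\label{positive}
Let $u=(u_0,u_1,\dots)\in\cU(W)$.

\noindent
$\mathrm{(i)}$ If $\varpi\in\bO$ satisfies $w(\varpi)<w(u_0)$, then
$u=[\varpi]u'+Vu''$ for some $u',u''\in\cU(W)$.

\noindent
$\mathrm{(ii)}$ We have $w(u_n)>0$ for every $n$.
\end{lemma}
\begin{proof}
For (i), lift $u_0/\varpi\in\cU(\cO)$ to $u'\in\cU(W)$. For (ii), suppose
that $u$ is defined up to $K^{r+\varepsilon_0}$. If
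$L\subset K^{r+\varepsilon}$, then $u_{0,i,L}$ is the trace of an integer of
any larger finite subextension of $K^{r+\varepsilon_0}$. By (\ref{limits}),
its valuation is at least $\varepsilon_0-\varepsilon-1/e_L$. Hence
$w(u_0)\geq\varepsilon_0$. Now apply (i) with $w(\varpi)>0$. We obtain
$u_n\equiv u''_{n-1}\pmod\varpi$, and (ii) follows by induction on $n$.
\end{proof}

The next lemma is the place where the arithmetic of local fields enters. It
uses the notion of \emph{independent} additive polynomials of Definition
\ref{independent}.

\begin{lemma}\label{key}
Let $g_1,\dots,g_m\in\bL[z]^N$ involve only the monomials $z^{p^n}$. Assume
that their coefficients satisfy $w\geq0$ and that their reductions
$P_j\in\kappa[z]^N$ are independent. Let $x_1,\dots,x_m$ be trace-compatible
families of field elements with $w(x_j)\geq0$. If $w(\sum g_j(x_j))>0$, then
$w(x_j)>0$ for all $j$.
\end{lemma}
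\begin{proof}
Call a sequence of extensions $L_i'/L_i$ \emph{admissible} if, for each
$\varepsilon>0$, we have $L_i'\subset K^{r+\varepsilon}$ for almost all $i$.
This is equivalent to $\lim_iv(\fD_{L_i'/L_i})=0$. Indeed, one implication is
(\ref{different}). For the other, (\ref{Herbrand}) shows that
$L_i'\not\subset K^{r+\varepsilon}$ implies
$v(\fD_{L_i'/L_i})\geq\varepsilon/2$. For an admissible sequence and any
family $x$, we have $\lim_iv(x_{i,L_i'})\geq w(x)$.

Suppose that $w(x_1)=0$. A diagonal argument gives an admissible sequence
$(L_i')$ with $\lim_iv(x_{1,i,L_i'})=0$. Let $\kappa'\supset\kappa$ be the
field attached to $(L_i')$ as $\kappa$ is to $(L_i)$, and let
$\bar x\in\kappa'^m$ be the reduction of $(x_{j,i,L_i'})$. Then
$\bar x\neq0$. We obtain a contradiction by checking the three hypotheses of
Lemma \ref{trace}. We omit the index $i$ when possible.

\smallskip\noindent
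(a) \emph{$T$ is a $p$-basis of $\kappa$ and of $\kappa'$.} Let $\tau$ be a
uniformizer of $L'$. Write $x\in L'$ as $\sum[a_n]\tau^n$ with Teichm\"uller
coefficients, and put $x_{(s)}=\sum_n[a_{pn+s}^{1/p}]\tau^n$. Then
\[x\equiv\sum_{s=0}^{p-1}\tau^sx_{(s)}^p\pmod{px\cO_{L'}}.\]
The non-zero terms of any sum of this shape have distinct valuations. Hence
$\tau$ is a $p$-basis of $\kappa'$, and likewise $T$ is a $p$-basis of
$\kappa$.

It remains to show that $T\notin\kappa'^p$. Otherwise the uniformizer $T_i$
of $L_i$ can be written as $x^p+y$, with $x\in\fm_{L'}$ and $w(y)>0$. Write
$x=X(\tau)$ and $y=\tau^nY(\tau)$, where $X$ and $Y$ are polynomials over the
integers of the maximal unramified subextension of $L'/L_i$, with $X(0)=0$ and
$w(\tau^n)>0$. The polynomial $H=X^p+z^nY-T_i$ vanishes at $\tau$, and $H(0)$
is a uniformizer. So $H$ is the product of the minimal polynomial of $\tau$
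and a polynomial whose value at $\tau$ is a unit. Thus
$v(\fD_{L'/L_i})=v(H'(\tau))\geq\min\{v(p),v(\tau^{n-1})\}$. This contradicts
admissibility.

\smallskip\noindent
(b) \emph{There is a non-zero additive map $\rho:\kappa'\to\mathbb{F}_p$ with
$\rho\circ\lambda=\rho$}, where $\lambda$ is the operator of the Appendix.
Let $\mathrm{res}(x\,d\tau/\tau)$ be the trace to $\mathbb{F}_p$ of the
coefficient $a_0$ of $x$, for almost all $i$. Since $w(p)>0$, this defines a
non-zero additive map on $\Omega^1_{\kappa'}$. The formula for $x_{(0)}$ shows
that it is invariant under the Cartier operator $C$. Since
$C(x\,dT/T)=\lambda(x)\,dT/T$, we can take $\rho(x)=\mathrm{res}(x\,dT/T)$.

\smallskip\noindent
(c) \emph{For each finite separable extension $\kappa''/\kappa'$, the vector
$\bar x$ is the trace of a solution of $\sum P_j(x_j'')=0$ in $\kappa''^m$.}
Lift the minimal polynomial of a generator of $\kappa''$ to monic polynomials
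over the $L_i'$. After multiplying the generator by a suitable non-zero
element of $\kappa'$, we may assume that they have integral coefficients. They
are irreducible for almost all $i$, and their discriminants satisfy $w=0$.
Hence they define an admissible sequence $(L_i'')$. For the same reason, the
field attached to $(L_i'')$ is $\kappa''$, and the traces of $L_i''/L_i'$
reduce to the trace of $\kappa''/\kappa'$. The reduction of $(x_{j,i,L_i''})$
is the required solution.
\end{proof}

\subsection{Expansion along curves}
We recall some Cartier theory (\cite{Hazewinkel}, Sect.\ 16 and 27;
\cite{Zink}, Chap.\ III and IV). The curves in a formal group carry operators
$([a]c)(z)=c(az)$, $(Vc)(z)=c(z^p)$ and $F_n$, where $(F_nc)(z)$ is the norm
of $c(z^{1/n})$. We put $F=F_p$. A curve is \emph{$p$-typical} if $F_nc=0$ for
all $n>1$ prime to $p$. The map $c\mapsto c'(0)$ sends the group $M$ of
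$p$-typical curves onto the Lie algebra, with kernel $VM$. For $c\in M$,
\[\langle u,c\rangle:=\sum_{n\geq0}(F^nc)(u_n)\]
is a homomorphism on the formal group of Witt vectors. It is additive in $c$,
and
\begin{equation}\label{adjoint}
\langle u,[a]c\rangle=\langle[a]u,c\rangle,\quad
\langle u,Vc\rangle=\langle Fu,c\rangle,\quad
\langle u,Fc\rangle=\langle Vu,c\rangle.
\end{equation}

Now let $f_i:\cG_i\to\cF_i$ be homomorphisms of formal groups over
$\cO_{L_i}$, where $\dim\cG_i=d$ and $\dim\cF_i=N$ do not depend on $i$. Let
$\c\!\!\phantom{M}\!\!\cM$ be the group of sequences $c=(c_i)$ of $p$-typical
curves in the $\cG_i$ with the following property: for some $\delta>0$ and
almost all $i$, the coefficient of $z^n$ in $c_i$ has valuation at least
$n\delta$ for every $n$. Equivalently, $c=[\varpi]c^0$ for some $p$-typical
$c^0$ and some $\varpi$ with $w(\varpi)>0$. The curves $Vc$, $Fc$, and $[a]c$
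for $a\in\bL$ with $w(a)>-\delta$, again belong to $\cM$.

For $c\in\cM$, the sum $\langle u,c\rangle=\langle[\varpi]u,c^0\rangle$
converges on all of $W(\cO_L)$. It is continuous and commutes with norms. Thus
we obtain a bi-additive pairing
\[\cU(W)\times\cM\to\cU(\cG)\]
which satisfies (\ref{adjoint}) for $a\in\bO$. The coefficients of $f(c)$
have the same linear growth as those of $c$. We define the \emph{level}
$\ell(c)\in(0,\infty]$ as the least value of $w$ on these coefficients.

\begin{lemma}\label{linear}
Let $a>0$, put $a^+=a+\min\{a,v(p)\}$, and let $c,c'\in\cM$ have level at
least $a$. Modulo coefficients with $w\geq a^+$, the series $f(c)$ involves
only the monomials $z^{p^n}$, and
\[f(c\pm c')\equiv f(c)\pm f(c'),\qquad f(Fc)\equiv0.\]
For $u\in\cU(W)$, we have $w(f\langle u,c\rangle-f(c)(u_0))\geq a^+$. Here
images under $f$ are added and subtracted coordinatewise.
\end{lemma}
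\begin{proof}
On curves with coefficients in an ideal $\mathfrak{a}$, the group law of
$\cF_i$ is addition modulo $\mathfrak{a}^2$. Hence
$F_m(\sum a_nz^n)\equiv m\sum a_{mn}z^n\pmod{\mathfrak{a}^2}$. All the
assertions follow from this.
\end{proof}

Let $\cU_a$ be the subgroup of $\cU(\cG)$ generated by the elements
$\langle u,c\rangle$ with $\ell(c)>a$. Note that $w(f(y))>a$ for $y\in\cU_a$.

\begin{proposition}\label{expansion}
If $y\in\cU(\cG)$ satisfies $w(y)>0$ and $f(y)=0$, then $y\in\cU_a$ for every
real number $a$.
\end{proposition}
\begin{proof}
Choose $\varpi$ with $0<w(\varpi)<w(y)$, and $p$-typical curves
$c_1,\dots,c_d$ whose tangent vectors form a basis of the Lie algebra. The map
$(u_j)\mapsto\sum\langle u_j,[\varpi]c_j\rangle$ sends $W(\cO_L)^d$ onto
$\cG_i(\varpi_i\cO_L)$. Lifting $y$ along it, we see that $y\in\cU_a$ for some
$a>0$. Suppose that
\[t:=\sup\{a\ |\ y\in\cU_a\}\]
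is finite. We shall show that $y\in\cU_t$. This is a contradiction, because
an element of $\cU_t$ involves only finitely many curves.

\smallskip\noindent
\emph{Step 1. Finitely many curves account for the level $t$.}
Fix $\vartheta\in\bL$ with $w(\vartheta)=t$. If $\ell(c)\geq t$, let
$\ini(c)\in\kappa[z]^N$ be the reduction of $\vartheta^{-1}f(c)$. By Lemma
\ref{linear}, it is an additive polynomial and it is additive in $c$. The
group $J$ of all the $\ini(c)$ is stable under the substitutions
$z\mapsto xz^{p^n}$ $(x\in\kappa)$. Let $P_j=\ini(\gamma_j)$ be a basis of $J$
as in Lemma \ref{basis}, with degrees $q_j$ and leading coefficients
$\alpha_j$.

This basis has at most $d$ elements. Otherwise, the tangent vectors of $d+1$
of the $\gamma_j$ satisfy a relation $\sum x_j\gamma_j'(0)=0$, in which
$x_j\in\bO$ and one of the $x_j$ is $1$. Then $\sum[x_j]\gamma_j=Vc$ for some
$c\in\cM$ with $\ell(c)\geq t$. Hence $\sum P_j(\bar x_jz)=\ini(c)(z^p)$.
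Expanding $\ini(c)$ in the basis, we contradict the uniqueness in Lemma
\ref{basis}.

Choose $a$ with $0<a<t$, and $\varpi_j$ with $w(\varpi_j)=(t-a)/q_j$. Put
$\eta_j=[\varpi_j^{-1}]\gamma_j$. We take $a$ so close to $t$ that the
following hold: $a^+>t$; each $\eta_j$ belongs to $\cM$; and the coefficients
of $f(\eta_j)$ of degree greater than $q_j$ satisfy $w>t$. This is possible
because the coefficients grow linearly and the $\gamma_j$ are finite in
number. Then $\ell(\eta_j)=a$, and the coefficient $\beta_j$ of $z^{q_j}$ in
$f(\eta_j)$ satisfies $w(\beta_j)=a$.

\smallskip\noindent
\emph{Step 2. Division by the $\eta_j$.}
We claim that any $c\in\cM$ with $\ell(c)>a$ is the sum of a curve of level at
least $t$ and of finitely many curves $V^n[x]\eta_j$ with $x\in\bO$.

Let $q$ be a power of $p$, and let $\beta$ be the coefficient of $z^q$ in
$f(c)$. Call $\beta$ \emph{reducible} if $w(\beta)<t$ and there are
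$x_j\in\bL$ such that
\[w(\beta_jx_j^{q_j})\geq w(\beta),\qquad
w\Bigl(\beta-\sum_{q_j\leq q}\beta_jx_j^{q_j}\Bigr)>w(\beta).\]
Choose $\varpi$ with $0<q\,w(\varpi)<\ell(c)-a$. Since each $\cO_{L_i}$ is
compact, we can choose $x_j\in\varpi\bO$ which maximize, for almost all $i$,
the valuation of $\beta-\sum_{q_j\leq q}\beta_jx_j^{q_j}$. Replace $c$ by
\[c(z)-\sum_{q_j\leq q}\eta_j(x_jz^{q/q_j}).\]
The level remains greater than $a$. By Lemma \ref{linear}, the coefficients of
degree greater than $q$ change only by terms with $w>t$. The new coefficient
of $z^q$ is not reducible. Indeed, elements $x_j'$ which reduce it would lie
in $\varpi\bO$. Since $w(p\beta_j)>t$, the elements $x_j+x_j'$ would then
contradict the maximality.

We perform this operation for $q$ decreasing from a large power of $p$ to $1$.
At the end, no coefficient of $f(c)$ is reducible. Suppose that $\ell(c)<t$.
Choose $x$ with $w(x)>0$ such that $\ell([x]c)=t$. Let $q$ be the degree of
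$\ini([x]c)\in J$, and let $\beta$ be the coefficient of $z^q$ in $f(c)$. Then
$w(\beta)=t-q\,w(x)<t$. By Lemma \ref{basis}, the reduction of
$\vartheta^{-1}\beta x^q$ has the form
$\sum_{q_j\leq q}\alpha_j\bar y_j^{q_j}$. The elements
$x_j=\varpi_jy_jx^{-q/q_j}$ show that $\beta$ is reducible. This contradiction
proves the claim.

\smallskip\noindent
\emph{Step 3. Passing the level $t$.}
By Lemma \ref{positive} (i), (\ref{adjoint}) and Lemma \ref{linear}, we have
the following implication for $\varpi\in\bO$:
\begin{equation}\label{shrink}
\ell(c)\geq a,\quad w(\varpi)<w(u_0),\quad\ell([\varpi]c)>t
\quad\Longrightarrow\quad\langle u,c\rangle\in\cU_t.
\end{equation}
Indeed,
$\langle u,c\rangle=\langle u',[\varpi]c\rangle+\langle u'',Fc\rangle$ and
$\ell(Fc)\geq a^+$. Since $w(u_0)>0$, this applies to every $c$ with
$\ell(c)\geq t$. Now $y\in\cU_a$, so Step 2 and (\ref{adjoint}) give
\[y\equiv\sum_j\langle u_j,\eta_j\rangle\pmod{\cU_t}\]
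for some $u_j\in\cU(W)$. Let $h_j$ be the sum of the terms of $f(\eta_j)$ of
degrees $1,p,\dots,q_j$. From $f(y)=0$ and Lemma \ref{linear}, we obtain
\begin{equation}\label{relation}
w\Bigl(\sum_jh_j(u_{j,0})\Bigr)>t.
\end{equation}

Put $t'=\min_j(a+q_jw(u_{j,0}))$, and suppose that $t'\leq t$. Let
$Q=\max q_j$, choose $\xi$ with $w(\xi)=(t'-t)/Q\leq0$, and put
\[\xi_j=\varpi_j\xi^{Q/q_j},\qquad
g_j(z)=\vartheta^{-1}\xi^{-Q}h_j(\xi_jz),\qquad x_j=u_{j,0}/\xi_j.\]
The coefficient of $z^n$ in $g_j$ is that of $\vartheta^{-1}f(\gamma_j)$
multiplied by $\xi^{Q(n/q_j-1)}$. Hence the coefficients of $g_j$ satisfy
$w\geq0$, and its reduction has leading term $\alpha_jz^{q_j}$. We have
$w(x_j)\geq0$ for all $j$, with equality for some $j$. By (\ref{relation}), we
have $w(\sum g_j(x_j))>0$. This contradicts Lemma \ref{key}.

Therefore $t'>t$, which means that $w(u_{j,0})>w(\varpi_j)$ for all $j$. We
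apply (\ref{shrink}) to $\langle u_j,\eta_j\rangle$ with
$w(\varpi_j)<w(\varpi)<w(u_{j,0})$, and conclude that $y\in\cU_t$.
\end{proof}

\section{Comparison with the congruence filtration}\label{Comparison}
In this section, we return to the semi-abelian variety $G$. We prove Theorem
\ref{Main} in Subsection \ref{Neron}, and interpret it for tori and abelian
varieties in Subsection \ref{Duality}.

\subsection{Universal norms and N\'eron models}\label{Neron}
Recall that, over a suitable finite Galois extension of $K$, the identity
component of the N\'eron model of a semi-abelian variety is a semi-abelian
scheme, and then commutes with further finite extensions
(\cite{BLR}, Sect.\ 7.4 and 10.1; \cite{HN}).

\begin{proposition}\label{deep}
Let $0<r<s$, and let $y_L\in G(L)_0$ $(L\subset K^s)$ be a norm-compatible
system. Let $(L_i)$ be a tower with union $K^r$. Then there is $\delta>0$ such
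that $y_{L_i}\in G(L_i)_{\lceil\delta e_{L_i}\rceil}$ for infinitely many $i$.
\end{proposition}
\begin{proof}
Choose a finite Galois extension $E/K$ over which the identity component
$\cS$ of the N\'eron model of $G$ is semi-abelian. Consider the exact sequence
\[0\to G\to R:=\Res_{E/K}G_E\stackrel{f}{\to}H\to0\]
of semi-abelian varieties. Let $B_L$ be the ring of integers of $E\otimes_KL$.
The group $\Res_{B_{L_i}/\cO_{L_i}}(\cS\otimes B_{L_i})$ is a smooth model of
$R_{L_i}$. Let $\cG_i$ be its formal group, and $\cF_i$ that of the N\'eron
model of $H_{L_i}$. By the N\'eron mapping property, $f$ induces
$f_i:\cG_i\to\cF_i$.

First we show that $y$ defines an element of $\cU(\cG)$ with $w(y)>0$. For
$L\supset E\cap K^s$, the components of
$y_L\in\cS(B_L)\subset R(L)$ form norm-compatible systems in $\cS$ over
$EK^s=E^{\psi_{E/K}(s)}$. Fix $0<\varepsilon_1<s-r$. By Proposition
\ref{semistable} over $E$, there is $\delta_1>0$ such that these components
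have valuation at least $\delta_1$ for all sufficiently large
$L\subset K^{r+\varepsilon_1}$. Here we have decreased $s$ beforehand, so that
$E\cap K^s=E\cap K^{r+\varepsilon}$ for $0<\varepsilon<s-r$. By taking norms,
the bound holds for all $L\subset K^{r+\varepsilon_1}$. We have
$\fD_{L/L_i}B_L\subset B_{L_i}\otimes\cO_L$. Hence (\ref{different}) gives
$y\in\cU(\cG)$ and $w(y)\geq\delta_1$. Clearly $f(y)=0$.

Let $\pi$ be a uniformizer of $K$. There is an integer $b\geq0$, independent
of $i$, such that $\pi^b$ kills the cokernel of $\Lie(f_i)$. Indeed, $\Lie(f)$
is surjective; $\Lie\,\cG_i$ contains the fixed lattice $\Lie\,\cS$; and
$\Lie\,\cF_i$ is contained, after extension of scalars, in the Lie algebra of
a fixed semi-abelian model of $H$. By Hensel's lemma, for any ideal $I$ of
$\cO_{L_i}[[z]]$ and any $n>2b$, we have
\begin{equation}\label{Hensel}
\cF_i(\pi^nI)\subset f_i(\cG_i(\pi^{n-b}I)).
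\end{equation}

By Proposition \ref{expansion}, $y$ is a finite sum of terms
$\langle u,c\rangle=\sum_n(F^nc)(u_n)$ with $\ell(c)>3b+2$. The curves $F^nc$
also have level greater than $3b+2$, and they tend to $0$ uniformly in $i$.
By Lemma \ref{positive} (ii), there is $0<\delta\leq1$ such that, for almost
all $i$, the point $y_{L_i}$ is congruent modulo $\pi^{2b+2}$ to a finite sum
of points $c(x)$, where
\[x\in\cO_{L_i},\qquad v(x)\geq\delta,\qquad
f_i(c)\equiv0\pmod{\pi^{3b+2}}.\]
By (\ref{Hensel}) with $I=(z)$, we can modify each $c$ modulo $\pi^{2b+2}$ so
that $f_i(c)=0$. The remainder $y'\in\cG_i(\pi^{2b+2}\cO_{L_i})$ then satisfies
$f_i(y')=0$. The linear curve $c(z)=(z/\pi)y'$ passes through $y'$ at $z=\pi$.
By (\ref{Hensel}) with $I=(z(z-\pi))$ and $n=2b+1$, we can modify it so that
$f_i(c)=0$, without changing $c(\pi)$. Thus $y_{L_i}$ is a sum of points
$c(x)$ with $f_i(c)=0$ and $v(x)\geq\delta$.

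A curve $c$ with $f_i(c)=0$ defines a point of $G$ with values in
$\cO_{L_i}[[z]][1/\pi]$. The ring $\cO_{L_i}[[z]]$ is a filtered colimit of
smooth $\cO_{L_i}$-algebras (\cite{Popescu}). Hence this point extends to an
$\cO_{L_i}[[z]]$-point of the N\'eron model of $G_{L_i}$. It is the identity
at $z=0$, so $c(x)$ is congruent to the identity modulo $x$ in the N\'eron
model. This proves the assertion for almost all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Put $\mu=\sup_L\varphi_{L/K}(m(\chi_L))$. We have $\mu\leq u(\chi)<\infty$ by
Proposition \ref{easy}. Let $\mu<r<s$ and $y_K\in G(K)^s$. Extend $y_K$ to a
norm-compatible system over $K^s$, and choose a tower $(L_i)$ with union $K^r$.
By (\ref{limits}),
\[m(\chi_{L_i})\leq\psi_{L_i/K}(r)=o(e_{L_i}).\]
By Proposition \ref{deep}, we have $\chi(y_K)=\chi_{L_i}(y_{L_i})=1$ for a
suitable $i$. Hence $u(\chi)\leq s$, and so $u(\chi)=\mu$.

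The two sides of the second formula are open subgroups of $G(K)$. A character
is trivial on the left-hand side if and only if $u(\chi)\leq r$, and on the
right-hand side if and only if $\mu\leq r$. Thus the two formulas are
equivalent.
\end{proof}

\begin{remark}
The proof gives a criterion which involves a single tower. If $(L_i)$ has
union $K^r$ and $r>0$, then $u(\chi)\leq r$ if and only if
$m(\chi_{L_i})/e_{L_i}\to0$.
\end{remark}

\subsection{Langlands parameters and torsors}\label{Duality}
The depth of a parameter $\phi\in H^1(W_K,\widehat T)$ is
\[\dep(\phi):=\inf\{r>0\ |\ \text{the restriction of the class}\ \phi\
\text{to}\ \Gamma_K^r\ \text{is trivial}\}.\]

\begin{proof}[Proof of Corollary \ref{Tori}]
The parameter of $\chi_L$ is the restriction of $\phi$ to $W_L$
(\emph{cf}.\ \cite{Yu}). It is trivial on the inertia group of $L$ if and only
if $\chi_L$ is trivial on the Iwahori subgroup $T(L)_0$ (\cite{Mishra15},
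Thm.\ 1). The inertia groups of the fields $L\subset K^r$ have intersection
$\Gamma_K^r$. By continuity of cohomology and (\ref{criterion}), we have
$\dep(\phi)=u(\chi)$. Now apply Theorem \ref{Main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Torsors}]
Tate's pairing is perfect, and restriction is dual to the norm
(\cite{Milne}, Chap.\ I, Cor.\ 3.4; Chap.\ III, Thm.\ 7.8). Hence $X(L)$ is
non-empty if and only if $\chi_L=1$. If $\chi_L$ is trivial on $A(L)_0$, then
it becomes trivial over an unramified extension of $L$, because the component
group is finite. By (\ref{criterion}), $X(K^r)$ is non-empty if and only if
$\chi(A(K)^r)=1$. Each finite subextension of $K^r$ lies in $K^{r'}$ for some
$r'<r$, so this is equivalent to $u(\chi)<r$. Now apply Theorem \ref{Main}.
\end{proof}

\begin{remark}\label{examples}
The extensions $L$ cannot be omitted from the formula. Let
$G=\Res_{E/K}\Gm$, and let $\chi$ be a character of $E^\times$ which is trivial
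on $1+\fm_E^{n+1}$ but not on $1+\fm_E^n$, where $n\geq1$. Then
$m(\chi)=\lfloor n/e_E\rfloor$, whereas $u(\chi)=\varphi_{E/K}(n)$
(\cite{MP}). If $E/K$ is totally ramified of $p$-power degree greater than
$n$, and all its breaks are greater than $n$, then $m(\chi)=0$ and
$u(\chi)=n$.
\end{remark}

\section{Appendix}
This section is purely algebraic. Let $\kappa$ be any field of characteristic
$p$. An \emph{additive polynomial} is an element of $\kappa[z]^N$ which
involves only the monomials $z^{p^n}$.

\begin{definition}\label{independent}
Non-zero additive polynomials $P_j$ with leading terms $\alpha_jz^{q_j}$ are
\emph{independent} if a finite sum $\sum\alpha_jx_j^{q_j}$ with $x_j\in\kappa$
vanishes only when all the $x_j$ vanish.
\end{definition}

The first lemma is a form of the usual reduction of $p$-polynomials
(\emph{cf}.\ \cite{CGP}, Append.\ B; \cite{DK}).

\begin{lemma}\label{basis}
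Let $J$ be a group of additive polynomials which is stable under the
substitutions $z\mapsto xz^{p^n}$ $(x\in\kappa,\ n\geq0)$. Then there is a
possibly infinite independent family $(P_j)$ in $J$ with the following
properties:

\noindent
$\mathrm{(i)}$ The leading coefficient of any element of $J$ of degree $q$ has
the form $\sum_{q_j\leq q}\alpha_jx_j^{q_j}$.

\noindent
$\mathrm{(ii)}$ Any element of $J$ is uniquely a finite sum
$\sum P_j\circ R_j$, where the $R_j\in\kappa[z]$ are additive.
\end{lemma}
\begin{proof}
Let $J_q$ be the set of coefficients of $z^q$ in the elements of $J$ of degree
at most $q$, and put $J_{1/p}=0$. Then $J_q$ is a vector space over the
subfield $\kappa^q$, and $J_{q/p}\subset J_q$. For each $q$, choose elements
of $J$ of degree $q$ whose leading coefficients form a basis of $J_q/J_{q/p}$.
Then $J_q=\bigoplus_{q_j\leq q}\kappa^{q_j}\alpha_j$. This gives (i) and the
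independence. The existence in (ii) follows from (i) by induction on the
degree. The uniqueness follows by applying the independence to the terms of
highest degree.
\end{proof}

If a field has the $p$-basis $T$, we define an operator $\lambda$ on it by
\[\lambda(x_0^p+Tx_1^p+\dots+T^{p-1}x_{p-1}^p)=x_0.\]
It satisfies $\lambda(x^py)=x\lambda(y)$. The element $T$ remains a $p$-basis
in any finite separable extension, and the maps $x\mapsto x_s$ commute with
the trace.

\begin{lemma}\label{trace}
Let $P_1,\dots,P_m$ be independent additive polynomials over $\kappa$, let
$\kappa'$ be an extension of $\kappa$, and let $x\in\kappa'^m$. Assume the
following:

\noindent
$\mathrm{(a)}$ An element $T$ is a $p$-basis of both $\kappa$ and $\kappa'$.

\noindent
$\mathrm{(b)}$ There is a non-zero additive map $\rho:\kappa'\to\mathbb{F}_p$
with $\rho\circ\lambda=\rho$.

\noindent
$\mathrm{(c)}$ For each finite separable extension $\kappa''/\kappa'$, the
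vector $x$ is the trace of some $x''\in\kappa''^m$ with $\sum P_j(x_j'')=0$.

\noindent
Then $x=0$.
\end{lemma}
\begin{proof}
Put $Q=p^M=\max q_j$. We write $x_j=\sum_{0\leq s<Q/q_j}T^sx_{js}^{Q/q_j}$, and
replace $P_j$ by the polynomials $P_j(T^sz^{Q/q_j})$. This preserves the
hypotheses. Thus we may assume that
\[P_j=\alpha_jz^Q+\sum_{n<M}\alpha_{jn}z^{p^n},\]
where the $\alpha_j$ are linearly independent over the subfield $\kappa^Q$.
The pairing $(\alpha,\beta)\mapsto\lambda^M(\alpha\cdot\beta)^Q$ on vectors
over $\kappa$ is $\kappa^Q$-bilinear and perfect. Hence there are vectors
$\beta_l$ with $\lambda^M(\alpha_j\cdot\beta_l)=\delta_{jl}$. Put
\[B_j(y):=y_j+\sum_l\sum_{n<M}\lambda^n(\alpha_{jn}\cdot\beta_l)\,
y_l^{p^{M-n}}.\]
Then $B$ is an \'etale endomorphism of $\mathbb{G}_a^m$. Given
$\omega\in\kappa'^m$, we can therefore solve $B(y)=\omega$ in a finite
separable extension $\kappa''$ of $\kappa'$.

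Take $x''$ as in (c), and put $\eta=\sum\beta_ly_l^Q$. The map
$\rho''=\rho\circ\Tr_{\kappa''/\kappa'}$ is invariant under $\lambda$, so that
$\rho''(ab^{p^n})=\rho''(\lambda^n(a)b)$. Consequently,
\[0=\rho''\Bigl(\eta\cdot\sum_jP_j(x_j'')\Bigr)
=\sum_j\rho''(B_j(y)x_j'')=\sum_j\rho(\omega_jx_j).\]
Since $\omega$ is arbitrary and $\rho\neq0$, we obtain $x=0$.
\end{proof}

\end{document}
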